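# Noncommutative $L_p$-differentiability and trace formulae under optimal hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $a$ be a self-adjoint operator affiliated with a semifinite von Neumann algebra. For $f',\dots,f^{(n)}\in L^\infty$ we give a necessary and sufficient condition for $t\mapsto f(a+tb)-f(a)$ to be $n$ times differentiable in $L_p$ at a given point. We deduce exactly which functions $f$ make this map always $n$ times differentiable, or always $C^n$. We then construct the spectral shift function of order $n$ for every $b\in L_n$. We prove that the trace formula holds for every such $f$ and every individual pair $(a,b)$ whose Taylor remainder lies in $L_1$. This extends Peller's theorem on the maximal class of functions for the Lifshits–Krein formula to all orders.

## 1. Introduction

Let $M$ be a von Neumann algebra on a separable Hilbert space $H$, with a normal faithful semifinite trace $\tau$, and write $L_p=L_p(M,\tau)$. Self-adjoint operators are affiliated with $M$ but need not be $\tau$-measurable. The spectral measure of $a$ is $E_a$. For $b=b^*\in L_q$, the sum $a+b$ is defined in Lemma 2.1.

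The function $f$ is real-valued; complex functions are treated through their real and imaginary parts. We use two classes:

- $C_b^n$ consists of the $f\in C^n(\mathbb R)$ with $f',\dots,f^{(n)}$ bounded.
- $\Lambda_n\supset C_b^n$ consists of the $f\in C^{n-1}(\mathbb R)$ such that $f,f',\dots,f^{(n-1)}$ are Lipschitz.

The derivative of a Lipschitz function is set equal to $0$ where it does not exist. Put
$$\phi(t)=f(a+tb)-f(a).$$
We write $T^{a_0,\dots,a_k}_{f^{(k)}}$ for the multiple operator integral whose symbol is the divided difference $f^{[k]}$ (see §2), and $T^c_{f^{(k)}}$ when all $a_j=c$.

### Previous results

**Differentiability.** The strongest result I know for general $M$ is due to Chattopadhyay, Coine, Giri and Pradhan [CCGP, Theorem 1.3], extending [dPS]. Suppose that $1<p<\infty$, $a$ is $\tau$-measurable, $b\in L_p\cap L_{np}$ and $f\in C_b^n$. Then $\phi$ is $n$ times differentiable in $L_p$. They prove continuity of $\phi^{(n)}$ under any one of three extra assumptions:

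- $f^{(n)}\in C_0$;
- $b$ is bounded;
- $f^{(n)}$ is uniformly continuous and $b\in L_{(n+1)p}$.

For $M=B(H)$, following [KPSS, LS], Coine [Co] showed that differentiability does not require continuity of $f^{(n)}$.

**Trace formulae.** Potapov, Skripka and Sukochev [PSS] constructed the spectral shift function of order $n$ for $b\in L_n\cap M$. For $n\ge2$, [CCGP, Theorem 4.2] allows $b\in L_n\cap L_{n^2}$ when $a$ is $\tau$-measurable. It requires that $f\in C_b^n$, that $f^{(n)}\in C_0$, and that $f^{[n]}$ lie in an integral projective tensor product. For $n=1$ and $b\in L_1$, the formula is known when $f'$ has integrable Fourier transform [PSZ].

In $B(H)$, Peller [Pe] showed that the first-order formula holds for all pairs exactly when $f$ preserves trace class perturbations. For $n\ge2$, the results of [AP], [CLSS] and [CCGP, Theorem 5.5] assume Besov regularity or a factorization of $f^{[n]}$. The optimal class is stated as an open problem in [CCGP, §1].

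### New results

For $b=b^*\in L_{np}$ define
$$b_0=\lim_{S\to\infty}\frac1S\int_0^S e^{isa}be^{-isa}\,ds,\qquad \mu(B)=\tau\big(|b_0|^{np}E_a(B)\big).$$
The limit exists in $L_{np}$ by the mean ergodic theorem, and $\mu$ is a finite measure on $\mathbb R$.

**Theorem A.** Let $1<p<\infty$, $n\ge1$ and $f\in\Lambda_n$. Let $a$ be self-adjoint and $b=b^*\in L_p\cap L_{np}$. Then $\phi\in C^{n-1}(\mathbb R;L_p)$, and for $1\le k\le n-1$,
$$\phi^{(k)}(t)=k!\,T^{a+tb}_{f^{(k)}}(b,\dots,b).\tag{1.1}$$
Moreover:

1. If $f\in C_b^n$, then $\phi\in C^n(\mathbb R;L_p)$.
2. The derivative $\phi^{(n)}(0)$ exists **if and only if** the functions $\lambda\mapsto t^{-1}\big(f^{(n-1)}(\lambda+t)-f^{(n-1)}(\lambda)\big)$ converge in $\mu$-measure as $t\to0$.
3. If $f^{(n-1)}$ is differentiable everywhere, then $\phi$ is $n$ times differentiable on $\mathbb R$, and (1.1) holds for $k=n$.

For example, if $E_a$ is absolutely continuous, then $\phi^{(n)}(0)$ exists for every $f\in\Lambda_n$. In $B(H)$, the criterion says that $f^{(n-1)}$ is differentiable at each eigenvalue $\lambda$ with $E_a(\{\lambda\})bE_a(\{\lambda\})\neq0$.

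**Corollary B.** Fix $1<p<\infty$, $n\geq 1$ and a continuous $f$. The map $\phi$ is $L_p$-valued and $n$ times differentiable for all $(M,\tau)$, $a$ and $b\in L_p\cap L_{np}$ if and only if $f$ is $n$ times differentiable with $f',\dots,f^{(n)}$ bounded. It is always $C^n$ if and only if $f\in C_b^n$.

For $b=b^*\in L_n$ put
$$R_n(f,a,b)=f(a+b)-f(a)-\sum_{k=1}^{n-1}T^a_{f^{(k)}}(b,\dots,b).$$
If $n\ge2$ and $f\in C_b^{n-1}$, this is the Taylor remainder of $\phi$ in the Banach space $L_n+L_{n/(n-1)}$ (see §3.1). For $n=1$, the statement $R_1\in L_1$ means that $f(a+b)=f(a)+x$ for some $x=x^*\in L_1$.

**Theorem C.** Let $n\ge1$, let $a$ be self-adjoint and let $b=b^*\in L_n$. There is a unique $\eta_n\in L^1(\mathbb R)$ such that
$$\tau\big(R_n(f,a,b)\big)=\int_{\mathbb R} f^{(n)}\eta_n\tag{1.2}$$
for **every** $f\in\Lambda_n$ with $R_n(f,a,b)\in L_1$. It satisfies $\|\eta_n\|_1\le C_n\|b\|_n^n$.

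If $n\ge2$, there are also projections $P_m\to1$ of finite trace and numbers $\varepsilon_m\to0$, independent of $f$, such that for all $f\in\Lambda_n$,
$$\Big|\tau\big(P_mR_n(f,a,b)\big)-\int f^{(n)}\eta_n\Big|\le\varepsilon_m\|f^{(n)}\|_\infty .\tag{1.3}$$

Estimate (1.3) applies even when the remainder has no trace. Remark 4.2 treats unbounded lower derivatives.

**Corollary D.** Suppose that $M$ contains infinitely many orthogonal projections of trace one, as $B(\ell^2)$ does. Let $n\ge2$ and $f\in C_b^{n-1}$. If $R_n(f,a,b)\in L_1$ for all $a$ and all $b\in L_n$, then $f\in\Lambda_n$ and (1.2) holds for all these pairs.

Thus the maximal class for (1.2) consists of all functions for which its left side is always defined, as in Peller's theorem. I do not give a function-theoretic description of this class.

The case $n=1$, $M=B(H)$ of Theorem C can be deduced from Pushnitski's invariance principle [Pu], and I do not claim that case as new. Section 5 proves the required invariance principle in every semifinite algebra, by a different method.

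## 2. Tools

All exponents lie in $[1,\infty)$, and $P^\perp=1-P$. We use two standard facts throughout. If a bounded sequence $u_m\in M$ converges strongly to $u$, then $u_mx\to ux$ and $xu_m^*\to xu^*$ in $L_q$ for each $x\in L_q$. A bounded sequence in $M$ that tends to $0$ in $L_q$ tends to $0$ strongly.

### 2.1 Sums and commutators

Let $c,a$ be self-adjoint, $y\in M$ and $x\in L_q$. We write $\delta_{c,a}(y)=x$, as a precise form of $cy-ya=x$, if
$$e^{isc}ye^{-isa}-y=i\int_0^s e^{iuc}xe^{-iua}\,du\qquad(s\in\mathbb R).\tag{2.1}$$
Differentiating a product in $L_q$ gives
$$\delta_{c,a}(y_1y_2)=\delta_{c,d}(y_1)\,y_2+y_1\,\delta_{d,a}(y_2).\tag{2.2}$$

**Lemma 2.1.** Let $a$ be self-adjoint and $b=b^*\in L_q$.

(a) The operator $a+b$ is essentially self-adjoint on $D(a)\cap D(b)$. Its closure, again denoted $a+b$, is the unique self-adjoint $c$ with $\delta_{c,a}(1)=b$. Also $(a+b)+b'=a+(b+b')$ for self-adjoint $b'\in L_q$.

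(b) If $b_m=b_m^*\to0$ in $L_q$, then $a+b_m\to a$ in the strong resolvent sense.

(c) Let $c$ be self-adjoint, $F$ real and continuous, and $x=x^*\in L_q$. Then $F(c)=F(a)+x$ if and only if
$$\alpha(c)\,x\,\beta(a)=(\alpha F)(c)\beta(a)-\alpha(c)(F\beta)(a)\tag{2.3}$$
for $\alpha=\beta=1_I$ and all bounded intervals $I$. In that case we write $F(c)-F(a)=x$, and (2.3) holds whenever $\alpha,\beta,\alpha F,\beta F$ are bounded Borel functions.

*Proof.* (a) Put $Q_l=1_{[-l,l]}(b)$ and $b_l=bQ_l$, so that $\tau(Q_l^\perp)\to0$. Given $U_l\in M$, let $r_l$ be the projection onto $\ker(Q_l^\perp U_l)$. Then $\tau(r_l^\perp)\le\tau(Q_l^\perp)$, so $r_l\to1$ strongly. Also $U_lr_lH\subset Q_lH\subset D(b)$.

Taking $U_l=(a-i)^{-1}$ shows that $D(a)\cap D(b)$ is dense. Taking $U_l=(a+b_l\mp i)^{-1}$ gives $(a+b\mp i)U_lr_l=r_l$. So $a+b\mp i$ have dense ranges, the closure $c$ is self-adjoint, and $(c\mp i)^{-1}r_l=U_lr_l$. Hence $a+b_l\to c$ in the strong resolvent sense, and $c$ is affiliated with $M$.

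Duhamel's formula for the bounded perturbations $b_l$ passes to the limit and gives $\delta_{c,a}(1)=b$. Taking adjoints gives $\delta_{a,c}(1)=-b$. If also $\delta_{c',a}(1)=b$, then $\delta_{c',c}(1)=0$ by (2.2), so $c'=c$. Associativity follows from uniqueness and (2.2).

(b) By (2.1), $\|e^{is(a+b_m)}-e^{isa}\|_q\le|s|\,\|b_m\|_q$. So the unitary groups converge strongly.

(c) Let $x_I$ be the right side of (2.3) for $\alpha=\beta=1_I$. Differentiating bounded operator functions shows that (2.1) holds with $(c,a,y,x)$ replaced by $(F(c),F(a),E_c(I)E_a(I),x_I)$. Compare this with the identity defining $\delta_{F(c),F(a)}(1)=x$, multiplied by $E_c(I)$ on the left and $E_a(I)$ on the right. The compressed identity holds exactly when $E_c(I)xE_a(I)=x_I$. Letting $I\uparrow\mathbb R$ proves the equivalence. For the last assertion, multiply by $\alpha(c)$ and $\beta(a)$ before letting $I\uparrow\mathbb R$. ∎

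### 2.2 Multiple operator integrals

Let $\mathbf a=(a_0,\dots,a_k)$ be self-adjoint operators. Let $\mathbf x=(x_1,\dots,x_k)$, where $x_j\in L_{p_j}$ and $1/p=\sum 1/p_j\le1$. For $e_r(\lambda)=e^{ir\lambda}$ put
$$T^{\mathbf a}_{e_r}(\mathbf x)=\int_{s_j\ge0,\ s_0+\dots+s_k=1}e^{irs_0a_0}x_1e^{irs_1a_1}\cdots x_ke^{irs_ka_k}\,ds_1\cdots ds_k\in L_p .$$
If $h=\int e_r\,d\kappa(r)$ for a finite complex measure $\kappa$, put $T_h=\int T_{e_r}\,d\kappa(r)$. For $k=0$ put $T_h^{a_0}=h(a_0)$.

We use two estimates of Potapov, Skripka and Sukochev [PSS, Theorem 5.3], in the form recorded in [CCGP, Theorem 2.3, Lemma 2.5, Corollary 2.6]. For Schwartz functions $h$, with $C$ depending only on the exponents,
$$\|T_h^{\mathbf a}(\mathbf x)\|_p\le C\|h\|_\infty\prod\|x_j\|_{p_j}\quad\text{if }p>1,\tag{E1}$$
$$|\tau(T_h^{\mathbf a}(\mathbf x))|\le C\|h\|_\infty\prod\|x_j\|_{p_j}\quad\text{if }p=1\text{ and }a_0=a_k.\tag{E2}$$

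Suppose $p>1$. By (E1), each $z\in L_{p'}$ determines a finite measure $\mathfrak m_z$ such that
$$\tau\big(zT_h^{\mathbf a}(\mathbf x)\big)=\int h\,d\mathfrak m_z$$
for Schwartz $h$. By duality, this formula defines $T_h^{\mathbf a}(\mathbf x)\in L_p$ for every bounded Borel $h$. Estimate (E1) persists, with the supremum norm of $h$. If $h_l\to h$ boundedly and pointwise, then $T_{h_l}^{\mathbf a}(\mathbf x)\to T_h^{\mathbf a}(\mathbf x)$ weakly.

The bounded continuous functions $r\mapsto\int e_r\,d\mathfrak m_z$ and $r\mapsto\tau(zT^{\mathbf a}_{e_r}(\mathbf x))$ agree as distributions, hence everywhere. So the two definitions are consistent. Testing on $z\in L_1\cap M$ shows that they do not depend on the choice of exponents.

The next lemma is related to the continuity results in [CH] and [CCGP, Proposition 3.6].

**Lemma 2.2.** Suppose $a_j^m\to a_j$ in the strong resolvent sense for each $j$.

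(a) If $p>1$, there are numbers $\theta_K\to0$ such that, for every bounded Borel $h$ vanishing on $[-K,K]$,
$$\|T_h^{\mathbf a}(\mathbf x)\|_p+\limsup_m\|T_h^{\mathbf a^m}(\mathbf x)\|_p\le\theta_K\|h\|_\infty.$$

(b) We have $T_h^{\mathbf a^m}(\mathbf x)\to T_h^{\mathbf a}(\mathbf x)$ in $L_p$ if $h$ is Schwartz, or if $p>1$ and $h$ is bounded and continuous.

*Proof.* (a) Suppose first that $x_j=E_{a_{j-1}}(I)x_jE_{a_j}(I)$ for all $j$, where $I=[-K,K]$. Then $r\mapsto\tau(zT^{\mathbf a}_{e_r}(\mathbf x))$ is entire and $O(e^{K|\operatorname{Im}r|})$. By the Paley–Wiener–Schwartz theorem, $\mathfrak m_z$ is supported in $I$. Thus $T^{\mathbf a}_h(\mathbf x)=0$.

In general, take continuous $0\le\chi_K\le1$ supported in $[-K,K]$, with $\chi_K\to1$ pointwise. By the first case, $T_h^{\mathbf a^m}$ vanishes on the arguments $\chi_K(a^m_{j-1})x_j\chi_K(a^m_j)$. As $m\to\infty$, these converge in $L_{p_j}$ to $\chi_K(a_{j-1})x_j\chi_K(a_j)$. The latter converge to $x_j$ as $K\to\infty$. Multilinearity and (E1) now give (a).

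(b) For Schwartz $h$, use dominated convergence in the defining integrals. Estimate (E1) extends the result to $h\in C_0$, and (a) extends it to bounded continuous $h$. ∎

Mollifying and cutting off gives the following approximation. For every bounded Lipschitz $g$ there are $g_l\in C_c^\infty$ with
$$g_l\to g\text{ boundedly and pointwise},\qquad g_l'\to g'\text{ a.e.},\qquad \limsup\|g_l'\|_\infty\le\|g'\|_\infty.\tag{2.4}$$

**Lemma 2.3.** Suppose $x_j=\delta_{a_{j-1},a_j}(y)$ for some $j$ and some $y\in M$. Assume either that $g$ is Schwartz and $h=g'$, or that $p>1$, $g$ is bounded and Lipschitz, and $h$ is a bounded Borel function equal to $g'$ a.e. Then
$$T_h^{\mathbf a}(\mathbf x)=T_g^{\mathbf a\setminus a_j}(\dots,x_{j-1},yx_{j+1},\dots)-T_g^{\mathbf a\setminus a_{j-1}}(\dots,x_{j-1}y,x_{j+1},\dots).\tag{2.5}$$
Here $x_j$ is omitted on the right. If $j=k$, then $y$ multiplies the first term on its right. If $j=1$, then $y$ multiplies the second term on its left.

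*Proof.* By (2.1),
$$ir\int_0^\sigma e^{irsa_{j-1}}x_je^{ir(\sigma-s)a_j}\,ds=e^{ir\sigma a_{j-1}}y-ye^{ir\sigma a_j}.$$
Integrating with $\sigma=s_{j-1}+s_j$ fixed proves (2.5) for $g=e_r$, and hence for Schwartz $g$.

For $p>1$, pair both sides with $z\in L_1\cap M$. We obtain finite measures $\mathfrak m,\mathfrak n$ with $\int g'\,d\mathfrak m=\int g\,d\mathfrak n$ for $g\in C_c^\infty$. The distributional derivative of $\mathfrak m$ is thus a finite measure, so $\mathfrak m$ is absolutely continuous. Now apply (2.4). ∎

Write $(c)^l$ for $l$ copies of $c$, and let $w=w^*\in L_q$. Taking $y=1$ and telescoping gives, under the assumptions of Lemma 2.3,
$$\big(T_g^{c+w}-T_g^{c}\big)(x_1,\dots,x_{k-1})=\sum_{l=1}^kT_{g'}^{(c+w)^l,(c)^{k+1-l}}(x_1,\dots,x_{l-1},w,x_l,\dots,x_{k-1}).\tag{2.6}$$

For $k=1$ and $q>1$, formula (2.6) also holds for unbounded real Lipschitz $g$. Indeed, let $g_K$ equal $g$ on $[-K,K]$ and be continued by constants on either side. Apply (2.6) to $g_K$, and pass to the weak limit in (2.3).

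## 3. Differentiability

### 3.1 Formula (1.1) and Theorem A(1)

Put $\Phi_0=\phi$ and $\Phi_k(t)=T^{a+tb}_{f^{(k)}}(b,\dots,b)$. Since $b\in L_{kp}$ for $1\le k\le n$, these functions take values in $L_p$. By (2.6),
$$\frac{\Phi_{k-1}(t)-\Phi_{k-1}(s)}{t-s}=\sum_{l=1}^kT_{f^{(k)}}^{(a+tb)^l,(a+sb)^{k+1-l}}(b,\dots,b).$$
If $f^{(k)}$ is continuous, Lemmas 2.1(b) and 2.2(b) show that $\Phi_k$ is continuous and $\Phi_{k-1}'=k\Phi_k$. This proves (1.1) and part (1).

Suppose instead that $n\ge2$, $b\in L_n$ and $f\in C_b^{n-1}$. For $k\le n-1$, the same quotients converge in $L_{n/k}$. Thus $\phi$ is $C^{n-1}$ with values in $L_n+L_{n/(n-1)}$, formula (1.1) holds there, and $R_n$ is its Taylor remainder.

### 3.2 Continuity for discontinuous symbols

Let $q=np$. On $L_q$ put
$$A_Sx=\frac1S\int_0^Se^{isa}xe^{-isa}\,ds,\qquad \mathcal Ex=\lim_{S\to\infty}A_Sx.$$
Then $\mathcal E$ is a projection onto the fixed points of this group action, and $b_0=\mathcal Eb$.

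**Lemma 3.1.** Let $x_1,\dots,x_n\in L_q$, with $\mathcal Ex_j=0$ for some $j$. Let $a_i^m=a+v_i^m$ for $0\le i\le n$, where the $v_i^m$ are self-adjoint and $\|v_i^m\|_q\to0$. Then $T_h^{\mathbf a^m}(\mathbf x)\to T_h^a(\mathbf x)$ in $L_p$ for every bounded Borel $h$.

*Proof.* By Lemma 2.2(a), we may assume that $h$ has compact support. Its primitive $g$ is then bounded and Lipschitz.

For $z\in M\cap L_q$ put
$$y=-i\int_0^S(1-s/S)\,e^{isa}ze^{-isa}\,ds\in M\cap L_q.$$
Differentiating $e^{ira}ye^{-ira}$ in $r$ gives $\delta_{a,a}(y)=z-A_Sz$. Such elements approximate $x_j$, because $A_Sx_j\to0$. By (E1), we may therefore assume $x_j=\delta_{a,a}(y)$ with $y\in M\cap L_q$.

By (2.2),
$$x_j^m:=\delta_{a_{j-1}^m,a_j^m}(y)=x_j+v_{j-1}^my-yv_j^m\longrightarrow x_j\quad\text{in }L_q .$$
Replacing $x_j$ by $x_j^m$ changes $T_h^{\mathbf a^m}(\mathbf x)$ by $o(1)$. After this replacement, apply (2.5). Its right side involves only the bounded *continuous* symbol $g$. Since $y\in L_q$, Lemma 2.2(b) and Hölder's inequality show that it converges in $L_p$. (For $n=1$, use the strong convergence $g(a_i^m)\to g(a)$, together with that of the adjoints.) By (2.5) again, the limit is $T_h^a(\mathbf x)$. ∎

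### 3.3 Proof of Theorem A(2) and A(3)

Let $g=f^{(n-1)}$, $h=g'$ and $b_1=b-b_0$, so that $\mathcal Eb_1=0$. Put $G(c;x)=T_g^c(x,\dots,x)$, with $n-1$ arguments. Write
$$t^{-1}\big(G(a+tb;b)-G(a;b)\big)=X_1(t)+X_2(t)+X_3(t),$$
where
$$\begin{aligned}
tX_1(t)&=[G(a+tb;b)-G(a;b)]-[G(a+tb;b_0)-G(a;b_0)],\\
tX_2(t)&=G(a+tb;b_0)-G(a+tb_0;b_0),\\
tX_3(t)&=G(a+tb_0;b_0)-G(a;b_0).
\end{aligned}$$
By (2.6),
$$\begin{aligned}
X_1(t)&=\sum_{l=1}^n\Big[T_h^{(a+tb)^l,(a)^{n+1-l}}\big((b)^n\big)-T_h^{(a+tb)^l,(a)^{n+1-l}}\big((b_0)^{l-1},b,(b_0)^{n-l}\big)\Big],\\
X_2(t)&=\sum_{l=1}^nT_h^{(a+tb)^l,(a+tb_0)^{n+1-l}}\big((b_0)^{l-1},b_1,(b_0)^{n-l}\big).
\end{aligned}$$
Expand $b=b_0+b_1$ in the arguments. Every term that does not cancel has $b_1$ as an argument. Lemma 3.1 therefore gives
$$X_1(t)+X_2(t)\to n\big[T_h^a(b,\dots,b)-T_h^a(b_0,\dots,b_0)\big].$$

The operators $a$ and $b_0$ have a joint spectral measure $E(d\lambda,d\beta)$. If $c$ commutes with $b_0$, then $T^c_\psi((b_0)^k)=\psi(c)b_0^k/k!$. This is clear for $\psi=e_r$, and it follows for bounded Borel $\psi$ because a finite measure is determined by its Fourier transform. Hence, in $L_p$,
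$$\frac{\phi^{(n-1)}(t)-\phi^{(n-1)}(0)}t-\Gamma(t)\longrightarrow n!\,T_h^a(b,\dots,b)-h(a)b_0^n,\tag{3.1}$$
where
$$\Gamma(t)=\frac{g(a+tb_0)-g(a)}t\,b_0^{n-1}.$$
So $\phi^{(n)}(0)$ exists exactly when $\Gamma(t)$ converges, and this is a commutative question.

Put $D_t(\lambda)=(g(\lambda+t)-g(\lambda))/t$ and $d\sigma=|\beta|^{np}\,d(\tau\circ E)$. The measure $\sigma$ is finite, is carried by $\{\beta\ne0\}$, and has first marginal $\mu$. We have
$$\|\Gamma(t)-\Gamma(t')\|_p^p=\int|D_{t\beta}(\lambda)-D_{t'\beta}(\lambda)|^p\,d\sigma .$$
Since $|D_t|\le\|h\|_\infty$, the family $\Gamma(t)$ converges if and only if $D_{t\beta}(\lambda)$ converges in $\sigma$-measure.

It remains to remove $\beta$. Both families $\psi_t=D_t(\lambda)$ and $\psi_t=D_{t\beta}(\lambda)$ satisfy
$$|\psi_t-\psi_{t'}|\le2\|h\|_\infty|t-t'|/|t|.\tag{3.2}$$
Suppose such a family converges in measure as $t\to0$, and let $\gamma$ be a real measurable function with no zeros. Then $\psi_{t\gamma(\cdot)}(\cdot)$ converges in measure to the same limit. This is immediate when $\gamma$ takes countably many values, since $\sigma$ is finite. In general, choose a countably valued $\gamma'$ with $|\gamma-\gamma'|\le\epsilon|\gamma|$ and use (3.2). Taking $\gamma=\beta$ for the first family and $\gamma=1/\beta$ for the second proves part (2).

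If $g$ is differentiable everywhere, dominated convergence gives $\Gamma(t)\to h(a)b_0^n$. By (3.1), $\phi^{(n)}(0)=n!\,T_h^a(b,\dots,b)$. Replacing $a$ by $a+tb$ proves part (3). ∎

### 3.4 Proof of Corollary B

Sufficiency follows from Theorem A. For necessity, the case $M=\mathbb C$ shows that $f$ is $n$ times differentiable, respectively $C^n$. Next take $M=L^\infty(0,1)$ and $b=1$. Limits in $L_p$ agree with pointwise limits, so $f^{(k)}\circ a=\phi^{(k)}(0)\in L_p(0,1)$ for every real measurable $a$ and $1\le k\le n$. This forces $f^{(k)}$ to be bounded. ∎

## 4. The trace formula for $n\ge2$

Fix $b=b^*\in L_n$. For a bounded Borel function $g$ and a self-adjoint $c$, define two elements of $L_{n/(n-1)}$:
$$G(c)=T_g^c\big((b)^{n-1}\big),\qquad R(g;c)=T_g^{c+b,c,\dots,c}\big((b)^{n-1}\big)-G(c).$$
Start from $f(a+b)-f(a)=T_{f'}^{a+b,a}(b)$ and apply (2.5) repeatedly with $j=1$ and $y=1$. This gives
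$$R_n(f,a,b)=R(f^{(n-1)};a)\qquad(f\in\Lambda_n).\tag{4.1}$$

For Schwartz $g$ we have two further formulas:
$$R(g;c)=T_{g'}^{c,c+b,c,\dots,c}\big((b)^n\big)\in L_1,\tag{4.2}$$
$$R(g;c)=(n-1)\int_0^1(1-t)^{n-2}\big[G(c+tb)-G(c)\big]\,dt.\tag{4.3}$$
The first is (2.5) with $\delta_{c,c+b}(1)=-b$. For $g(\lambda)=\cos r\lambda$ or $\sin r\lambda$ with $r\ne0$, the second is Taylor's formula with integral remainder, by §3.1 and (4.1). Integrating in $r$ gives it for Schwartz $g$.

By (4.2) and (E2), there is a measure $\eta$ with $\|\eta\|\le C_n\|b\|_n^n$ and
$$\tau(R(g;a))=\int g'\,d\eta\qquad(g\text{ Schwartz}).\tag{4.4}$$

The key estimate says that a projection which almost commutes with $a$ captures almost all of this trace, uniformly in $g$.

**Proposition 4.1.** Let $P$ be a projection with $\tau(P)<\infty$ and $P\le E_a(I)$ for some bounded interval $I$. For every Schwartz $g$,
$$|\tau(P^\perp R(g;a))|\le C_n\|g'\|_\infty\|b\|_n^{n-1}\Big(\|P^\perp b\|_n+\tau(P)^{1/n}\|P^\perp aP\|_\infty\Big).$$

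*Proof.* Put $B=\|g'\|_\infty\|b\|_n^{n-1}$ and $v=-P^\perp aP-(P^\perp aP)^*$. The operator $a'=a+v$ commutes with $P$, and
$$\|v\|_q\le2\tau(P)^{1/q}\|P^\perp aP\|_\infty\qquad(q\ge1).\tag{4.5}$$
Since $P^\perp$ commutes with $a'$, formulas (4.2) and (E2) give
$$|\tau(P^\perp R(g;a'))|=\big|\tau\big(T_{g'}^{a',a'+b,a',\dots,a'}(P^\perp b,b,\dots,b)\big)\big|\le C_nB\|P^\perp b\|_n.\tag{4.6}$$

To compare $a'$ with $a$, put $\Delta(c)=G(c+v)-G(c)$ for self-adjoint $c$. By (2.6) and Lemma 2.2(b), the map $s\mapsto G(c+sv)-G(c)$ is $C^1$ in $L_1$. Its derivative is
$$\sum_{l=1}^nT_{g'}^{c+sv}\big((b)^{l-1},v,(b)^{n-l}\big).$$
Hence (E2) gives
$$|\tau(\Delta(c))|\le C_nB\|v\|_n.$$

Now use (2.6) again, this time regarding $v$ as an element of $L_{2n}$. Since $\frac{n-1}n+\frac1{2n}=1-\frac1{2n}<1$, estimate (E1) applies. Hölder's inequality gives
$$|\tau(P\Delta(c))|\le C_nB\,\tau(P)^{1/(2n)}\|v\|_{2n}.$$
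Combining the last two bounds with (4.5), we obtain, uniformly in $c$,
$$|\tau(P^\perp\Delta(c))|\le C_nB\,\tau(P)^{1/n}\|P^\perp aP\|_\infty.\tag{4.7}$$

Finally, by (4.3),
$$R(g;a')-R(g;a)=(n-1)\int_0^1(1-t)^{n-2}\big[\Delta(a+tb)-\Delta(a)\big]\,dt.$$
The integrand is continuous in $L_1$, by (2.6) and Lemma 2.2(b). The proposition follows from (4.6) and (4.7). ∎

### Proof of Theorem C for $n\ge2$

**The projections.** We use the construction from the classical Weyl–von Neumann–Kuroda theorem [Ka, §X.2]. Choose projections $Q_m\uparrow1$ of finite trace with $Q_m\le E_a([-m,m))$. Divide $[-m,m)$ into $N$ equal intervals $I_k$ with midpoints $\lambda_k$. Let $p_k\le E_a(I_k)$ be the range projection of $E_a(I_k)Q_m$, and put $P_m=\sum_kp_k$.

Then $P_m\ge Q_m$ and $\tau(P_m)\le N\tau(Q_m)$. Since $P_m$ commutes with $\sum_k\lambda_kE_a(I_k)$, we have $\|P_m^\perp aP_m\|_\infty\le m/N$. Therefore
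$$\tau(P_m)^{1/n}\|P_m^\perp aP_m\|_\infty\le m\,\tau(Q_m)^{1/n}N^{1/n-1}.$$
Because $n\ge2$, we can choose $N=N_m$ so that the right side is at most $1/m$. Also $\|P_m^\perp b\|_n\le\|Q_m^\perp b\|_n\to0$. Proposition 4.1 and (4.4) give $\varepsilon_m\to0$ such that
$$\Big|\tau(P_mR(g;a))-\int g'\,d\eta\Big|\le\varepsilon_m\|g'\|_\infty\qquad(g\text{ Schwartz}).\tag{4.8}$$

**Absolute continuity.** Let $Z$ be a compact set of Lebesgue measure zero. Choose smooth $0\le u_l\le1$, equal to $1$ on $Z$ and supported within distance $1/l$ of $Z$. The functions $g_l(\lambda)=\int_{\lambda-l}^\lambda u_l$ belong to $C_c^\infty$. They satisfy $\|g_l\|_\infty\to0$, $|g_l'|\le1$, and $g_l'\to1_Z$ pointwise.

By (E1), $R(g_l;a)\to0$ in $L_{n/(n-1)}$. So (4.8) gives $|\eta(Z)|\le\varepsilon_m$ for all $m$, and $\eta(Z)=0$. By regularity, $d\eta=\eta_n\,d\lambda$ with $\eta_n\in L^1$.

**Conclusion.** For $f\in\Lambda_n$, approximate $g=f^{(n-1)}$ as in (2.4). Then $R(g_l;a)\to R(g;a)$ weakly in $L_{n/(n-1)}$, and $\int g_l'\eta_n\to\int g'\eta_n$. Since $P_m\in L_n$, formulas (4.8) and (4.1) yield (1.3).

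If $R_n(f,a,b)\in L_1$, then $\tau(P_mR_n)\to\tau(R_n)$, which proves (1.2).

For uniqueness, (4.2) shows that (1.2) applies to all $f\in C_c^\infty$. The difference of two solutions is therefore an integrable polynomial, hence zero. ∎

**Remark 4.2.** Suppose $b\in L_n\cap L_q$ for some $q>n$, which is automatic in $B(H)$. Then we can drop boundedness of the lower derivatives and assume only that $g=f^{(n-1)}$ is Lipschitz. Following [AP] and [CCGP, §5], define the remainder as $T_{g'}^{a,a+b,a,\dots,a}((b)^n)\in L_{q/n}$. By Lemma 2.3, it is the weak limit of $R(g_K;a)$, where $g_K$ are the truncations used after (2.6). So (1.3) persists, and (1.2) holds whenever this remainder lies in $L_1$.

### Proof of Corollary D

Let $r(\lambda,\beta)=f(\lambda+\beta)-\sum_{k<n}f^{(k)}(\lambda)\beta^k/k!$. Applied to diagonal operators, the hypothesis gives $\sum|r(\lambda_j,\beta_j)|<\infty$ whenever $\sum|\beta_j|^n<\infty$.

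We claim that $|r(\lambda,\beta)|\le C|\beta|^n$ for all $\lambda$ and all sufficiently small $\beta$. Otherwise there are pairs with $0<|\beta_j|^n\le2^{-j}$ and $|r(\lambda_j,\beta_j)|\ge2^j|\beta_j|^n$. Repeating the $j$th pair $\lceil2^{-j}|\beta_j|^{-n}\rceil$ times gives a contradiction.

The $n$th finite differences of $f$ with step $\beta$ are therefore $O(|\beta|^n)$, uniformly on $\mathbb R$. So the distribution $f^{(n)}$ lies in $L^\infty$. Thus $f\in\Lambda_n$, and Theorem C applies. ∎

## 5. The trace formula for $n=1$

The factor $N^{1/n-1}$ in §4 does not decay when $n=1$, so a different argument is needed. Let $b=b^*\in L_1$ and $c=a+b$.

### 5.1 Smooth functions

We use the following theorem of Krein, Carey–Pincus and Azamov–Dodds–Sukochev, as stated in [PSS, Theorem 1.1]. If $b\in L_1\cap M$, there is a unique $\xi\in L^1$ such that
$$\tau(\psi(c)-\psi(a))=\int\psi'\xi\tag{5.1}$$
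for all Schwartz $\psi$. It satisfies $\|\xi\|_1\le C\|b\|_1$.

We extend this to all $b\in L_1$ and all $\psi$ with $\psi'=\int e_r\,d\kappa(r)$. By (2.1), we have $T_{e_r}^{c,a}(b)=(e^{irc}-e^{ira})/(ir)$ for $r\neq0$, while $T^{c,a}_{e_0}(b)=b$. Integrating in $r$ and using Lemma 2.1(c) gives
$$\psi(c)-\psi(a)=T_{\psi'}^{c,a}(b),\qquad\|\psi(c)-\psi(a)\|_1\le\|\kappa\|\,\|b\|_1.$$

Let $b_l\to b$ be bounded truncations, with spectral shift functions $\xi_l$. By uniqueness, $\xi_l-\xi_k$ is the spectral shift function for the perturbation $b_l-b_k$ of $a+b_k$. So $(\xi_l)$ is Cauchy in $L^1$. Its limit $\xi$ satisfies the norm bound, and (5.1) for Schwartz $\psi$.

It follows that the continuous function $r\mapsto\tau(T_{e_r}^{c,a}(b))-\int e_r\xi$ vanishes. Hence (5.1) holds whenever $\psi'=\int e_r\,d\kappa$. This includes $\psi(s)=s$ and the translates and dilates of $\arctan$. We set $\eta_1=\xi$.

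### 5.2 An invariance principle

**Proposition 5.1.** Let $F:\mathbb R\to\mathbb R$ be increasing and bi-Lipschitz. Suppose $F(c)=F(a)+d$ with $d=d^*\in L_1$, and let $\xi_F$ be the spectral shift function of this pair. Then $\xi_F\circ F=\xi$ a.e.

*Proof.* **Step 1: choice of a point.** For $y=y^*\in L_1$ put
$$\nu_y(B)=\tau(|y|E_a(B))+\tau(|y|E_c(B)).$$
Factoring $y$ through $|y|^{1/2}$ and using the Cauchy–Schwarz inequality gives, for bounded Borel $\alpha,\beta$,
$$\|\alpha(c)y\beta(a)\|_1\le\|\alpha\|_{L^2(\nu_y)}\|\beta\|_{L^2(\nu_y)}.\tag{5.2}$$
Let $\mathcal P_\epsilon(s)=\epsilon/(\epsilon^2+s^2)$ and $\nu_y^*=\sup_{\epsilon>0}\mathcal P_\epsilon*\nu_y$. The weak type $(1,1)$ maximal inequality gives $|\{\nu_y^*>t\}|\le C\|y\|_1/t$.

Put $b_N=b\,1_{[-1/N,1/N]}(b)$, and define $d_N$ likewise. The supports of $b-b_N$ and $d-d_N$ have finite traces; call their sum $t_N$. The functions $\gamma_N=\nu^*_{b_N}+\nu^*_{d_N}$ decrease in $N$ and tend to $0$ in measure, hence a.e.

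Almost every $\lambda$ has all of the following properties:

- $F$ is differentiable at $\lambda$;
- $\nu_b^*(\lambda)+\nu_d^*(\lambda)<\infty$ and $\gamma_N(\lambda)\to0$;
- $\lambda$ is a Lebesgue point of $\xi$, and $F(\lambda)$ is a Lebesgue point of $\xi_F$.

Fix such a $\lambda$. Below, $C$ depends only on $F$ and $\lambda$.

**Step 2: an algebraic identity.** For $\epsilon>0$ and $\theta\in[0,1]$ define
$$u(s)=\frac{s-\lambda}\epsilon,\qquad v(s)=\frac{F(s)-F(\lambda)}{\epsilon F'(\lambda)},$$
$$z=v-u,\qquad w=u+\theta z,\qquad\rho=\frac1{w-i},\qquad k=z|\rho|^2 .$$
Then $|w|\ge|u|/C$. Also $|z|=\omega|u|$, where $\omega$ is bounded, independent of $\epsilon$, and satisfies $\omega(s)\to\omega(\lambda):=0$ as $s\to\lambda$. Hence
$$|\rho|\le1,\qquad\epsilon^{-1}|\rho(s)|^2\le C\,\mathcal P_\epsilon(s-\lambda),\qquad|z\rho|\le C\omega.\tag{5.3}$$

By Lemma 2.1(c), each of $W=w(c)-w(a)$ and $Z=z(c)-z(a)$ is $\epsilon^{-1}$ times a linear combination of $b$ and $d$ with coefficients bounded by $C$. Formula (2.3) gives $\rho(c)-\rho(a)=-\rho(c)W\rho(a)$, and the same identity for $\bar\rho$. It also gives
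$$Y:=\rho(c)Z\bar\rho(a)=(z\rho)(c)\,\bar\rho(a)-\rho(c)\,(z\bar\rho)(a).\tag{5.4}$$
Consequently,
$$\begin{aligned}k(c)-k(a)&=(z\rho)(c)[\bar\rho(c)-\bar\rho(a)]+Y+[\rho(c)-\rho(a)](z\bar\rho)(a)\\&=-k(c)W\bar\rho(a)+Y-\rho(c)Wk(a).\end{aligned}\tag{5.5}$$

**Step 3: all three terms tend to $0$ in $L_1$ as $\epsilon\to0$, uniformly in $\theta$.** Let $\nu=\nu_b+\nu_d$. By (5.2) and (5.3), each outer term in (5.5) has norm at most
$$C\Big(\int\omega(s)^2\,\mathcal P_\epsilon(s-\lambda)\,d\nu(s)\Big)^{1/2}\Big(\int\mathcal P_\epsilon(s-\lambda)\,d\nu(s)\Big)^{1/2}.$$
The second integral is bounded in $\epsilon$. The first tends to $0$, because $\omega$ is small near $\lambda$ and $\mathcal P_\epsilon(s-\lambda)\to0$ uniformly away from $\lambda$.

For the middle term, let $J$ be an open interval containing $\lambda$, and put $Y_J=E_c(J)YE_a(J)$. The same estimates show that $\|Y-Y_J\|_1\to0$. By (5.3) and (5.4),
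$$\|Y_J\|_\infty\le C\sup_J\omega.$$
Write $Y_J=Y'+Y''$, where $Y''$ is obtained by replacing $b,d$ with $b_N,d_N$ in $Z$. By (5.2), $\|Y''\|_1\le C\gamma_N(\lambda)$. The range projection $Q$ of $Y'$ has trace at most $t_N$. Thus
$$\|Y_J\|_1\le\|QY_J\|_1+\|Q^\perp Y''\|_1\le Ct_N\sup_J\omega+C\gamma_N(\lambda).$$
Let $\epsilon\to0$, then shrink $J$ to $\lambda$, and then let $N\to\infty$. This shows that $\sup_\theta\|Y\|_1\to0$.

**Step 4: conclusion.** We have
$$\Theta:=\arctan v-\arctan u=\int_0^1k\,d\theta.$$
Since $|\partial_\theta k|\le C$, the Riemann sums of this integral converge uniformly on $\mathbb R$. The $L_1$-norm is lower semicontinuous under operator norm convergence. So Step 3 gives $\|\Theta(c)-\Theta(a)\|_1\to0$.

On the other hand, (5.1) applied to the two pairs gives
$$\tau(\Theta(c)-\Theta(a))=(\mathcal P_{\epsilon F'(\lambda)}*\xi_F)(F(\lambda))-(\mathcal P_\epsilon*\xi)(\lambda)\longrightarrow\pi\big(\xi_F(F(\lambda))-\xi(\lambda)\big).$$
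Hence $\xi_F(F(\lambda))=\xi(\lambda)$. ∎

### 5.3 Proof of Theorem C for $n=1$

Let $f$ be Lipschitz, with $f(c)-f(a)=x\in L_1$. Put $L=\|f'\|_\infty+1$ and $F(s)=f(s)+Ls$. Then $F$ is increasing and bi-Lipschitz, and $F(c)-F(a)=x+Lb$ by Lemma 2.1(c). By (5.1) and Proposition 5.1,
$$\tau(x)+L\tau(b)=\int\xi_F=\int(\xi_F\circ F)\,F'=\int f'\xi+L\int\xi .$$
Since $\tau(b)=\int\xi$, this is (1.2). Uniqueness follows as in §4. ∎
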